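\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}
\newcommand{\one}{\mathbf 1}
\renewcommand{\epsilon}{\varepsilon}

\title{\textbf{\Large Weak but Not Strong Convergence\\ of the Richardson--Lucy Iteration}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Richardson--Lucy, or EM, iteration recovers a density from indirect data by repeatedly replacing a prior with its average posterior. On a compact interval, with a continuous kernel that identifies the true density and a start at finite relative entropy, the iterates converge weakly to the truth. We show that they need not converge in $L^1$. In our example the data are exact, the kernel and the true density are infinitely differentiable, the true density is nearly uniform, and the start is uniform. Yet every iterate retains all but an arbitrarily small fraction of the initial error, which moves to ever finer scales. The proof follows the iterates from the standpoint of observers who hold neither the true prior nor the current one.
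\end{abstract}

\section{Introduction}\label{sec:intro}

Many distributions can be seen only through noise. An astronomer records a blurred image of the sky; a tomograph counts photons that have left the body; an econometrician observes choices but not the types who make them. A standard way to recover the hidden distribution is to guess a prior, compute the posterior after each signal, average these posteriors using the observed signal frequencies, and take the result as the next guess. Does this procedure find the truth? When only one distribution fits the data, must the guesses eventually assign nearly the right probability to all events at once?

The procedure is the iteration of \citet{R72} and \citet{L74}, and it is an instance of the EM algorithm \citep{DLR77,VL93}. With finitely many states and signals it converges \citep{CT84,VSK85}. With a continuum of states, the fitted signal distribution converges to the observed one whenever the truth has finite relative entropy with respect to the start. If, in addition, the state space is compact and the kernel is continuous and identifies the truth, the iterates converge weakly as probability measures. Convergence of the densities is a different matter. The survey of \citet[Section 4.2]{CKR18} reports monotonicity properties and notes that convergence has not been shown. \citet[Section 3]{CMW17} assert, without proof, that a unique solution is approached strongly.

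This paper determines whether, under the hypotheses that guarantee weak convergence, the convergence must be strong.

\paragraph{Results.} The answer is no. Theorem \ref{thm:main} constructs an identifying $C^\infty$ kernel on the unit square and a $C^\infty$ true density, as close to uniform as one likes. From the uniform start the iterates converge weakly to the truth, but their $L^1$ error never falls below a fraction $1-\epsilon$ of its initial value. No mass escapes. Up to a small remainder, the error is a bounded wave of fixed amplitude and ever higher frequency.

The logic has two parts. The first is geometric. Turning a vector through a right angle by $N$ small projections costs only a fraction $O(1/N)$ of its length. A vector can therefore be turned through infinitely many orthogonal directions at a small total cost. We design signals, of very different frequencies, that turn the error in this way.

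The second part lets us avoid solving the nonlinear dynamics. Consider an observer with some third prior. One step of the iteration cannot move away from her, in relative entropy, by more than the amount by which she mispredicts the signals. We exhibit a succession of observers, all far from the truth, each of whom mispredicts only signals that are too rare to have mattered yet. The iterates are handed from one observer to the next and stay close to the current one throughout.

\paragraph{Implications.} Identification and smoothness do not suffice for recovery in total variation, even from exact data. Stopping early does not help, since no iterate is close to the truth, and neither does averaging the iterates. The failure survives small smooth changes in the start, and it occurs although likelihood ratios have finite moments of every order. This separates the iteration from its additive counterpart, the method of \citet{L51}, which converges in norm for every solvable bounded linear equation in Hilbert space when its step size is small enough.

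\paragraph{Other related literature.} The closest earlier analyses are \citet{MS89} and \citet{REI07}. They establish entropy inequalities and conditional weak convergence results for kernels that are bounded away from zero, an assumption that excludes applications such as emission tomography \citep[see][]{PV20}. Like \citet{CMW17}, we do not impose it: our kernel is positive almost everywhere but has infimum zero. \citet{MRA96} and \citet{PV20} study the iteration on measures when there are finitely many signals, and argue for or work in the weak topology. A single step of the iteration is the expectation, under one prior, of the posterior formed under another. \citet{KLS21} give conditions under which more information brings that expectation closer to the first prior.

The idea of turning slowly through orthogonal directions comes from the Hilbert space counterexamples of \citet{GL75}, \citet{B78}, \citet{G91}, and \citet{H04}. Those authors are free to design a nonlinear map, a convex function, or a convex cone. Here the equation is linear, the algorithm is fixed, and the solution is bounded away from zero. Our task is to produce the required one-sided constraints from a smooth statistical experiment and to control the iteration under them.

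\paragraph{Outline.} Section \ref{sec:model} sets up the problem, and Section \ref{sec:benchmark} records the weak convergence benchmark. Section \ref{sec:main} states the theorem and gives the construction. Section \ref{sec:ext} contains extensions and Section \ref{sec:conc} closing remarks. Proofs are in the Appendix.

\section{Model}\label{sec:model}

\paragraph{States and signals.} A state $x$ and a signal $y$ both lie in $[0,1]$. A \emph{kernel} is a Borel function $k\ge0$ with $\int k(x,y)\,dy=1$ for every $x$. For a density or finite signed measure $q$, write $Kq(y)=\int k(x,y)\,q(dx)$ and $\ip qf=\int f(x)\,q(dx)$. The kernel is \emph{identifying} if the only finite signed measure with $K\sigma=0$ almost everywhere is $\sigma=0$.

\paragraph{Updating.} The state has true density $p$, and the analyst observes the signal density $g=Kp$ exactly. Starting from a density $q_0$, she computes
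\begin{equation}\label{e:RL}
q_{n+1}=q_nr_n,\qquad r_n(x)=\int k(x,y)\,\frac{g(y)}{Kq_n(y)}\,dy,
\end{equation}
where $0/0=0$. Thus $q_{n+1}$ is the posterior under the prior $q_n$, averaged over signals drawn from $g$. We call $r_n$ the \emph{multiplier}.

\paragraph{Convergence.} Let $\KL sq=\int s\log(s/q)$ denote relative entropy. We assume throughout that $\KL p{q_0}<\infty$, and we put $d_n=\KL g{Kq_n}$. The iterates converge \emph{weakly} to $p$ if $\ip{q_n}f\to\ip pf$ for every continuous $f$, and \emph{strongly} if $\norm{q_n-p}_1\to0$. We will use Pinsker's inequality, $\norm{s-q}_1^2\le2\KL sq$.

\section{A Weak Convergence Benchmark}\label{sec:benchmark}

We begin with how one step of \eqref{e:RL} looks to an observer whose prior is $s$.

\begin{lemma}\label{lem:observer}
The iteration has the following properties.
\begin{enumerate}
\item If $s$ is a density with $\KL s{q_n}<\infty$ and $\KL{Ks}g<\infty$, then
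\begin{equation}\label{e:observer}
\KL s{q_{n+1}}+\KL{Ks}{Kq_n}\le\KL s{q_n}+\KL{Ks}g.
\end{equation}
\item Both $\KL p{q_n}$ and $d_n$ are nonincreasing, and $\sum_nd_n\le\KL p{q_0}$. Hence $d_n\le\KL p{q_0}/(n+1)$.
\end{enumerate}
\end{lemma}

Part 2 is classical \citep{CT84,MS89}. Part 1 comes from the same use of Jensen's inequality; estimates of this kind underlie the treatment of noisy data by \citet{REI07}. The following consequence is also known \citep[cf.][Section 3]{CMW17}.

\begin{proposition}\label{prop:weak}
If $k$ is continuous on $[0,1]^2$ and identifying, then $q_n$ converges weakly to $p$.
\end{proposition}

Proposition \ref{prop:weak} uses \eqref{e:observer} only for $s=p$. The other observers matter for a different reason. If $\KL{Ks}g$ is much smaller than $1/T$, then an iterate that is close to $s$ stays close to $s$ for the next $T$ steps, however far $s$ is from $p$. Identification prevents any one false observer from holding the iterates forever. It does not prevent a sequence of them from doing so.

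\section{The Failure of Strong Convergence}\label{sec:main}

\begin{theorem}\label{thm:main}
Fix $\epsilon\in(0,1)$. There are an identifying kernel $k\in C^\infty([0,1]^2)$, strictly positive except at countably many values of $y$, and a density $p\in C^\infty([0,1])$ with $0<\norm{p-1}_\infty\le\epsilon$, such that the iterates from $q_0\equiv1$ satisfy:
\begin{enumerate}
\item \textsc{(weak convergence)} $q_n$ converges weakly to $p$.
\item \textsc{(persistent error)} $\norm{q_n-p}_1\ge(1-\epsilon)\norm{q_0-p}_1$ for every $n$. Consequently, no subsequence of $(q_n)$ converges in $L^1$.
\item \textsc{(oscillation)} Every $q_n$ is within $L^1$ distance $\epsilon\norm{q_0-p}_1$ of a function with values in $[1-\epsilon,1+\epsilon]$.
\end{enumerate}
\end{theorem}

It is easier to build the example with a uniform truth and a nonuniform start, and to change variables at the end. So from now on $p\equiv1$. Fix an amplitude $\rho\in(0,1/20]$. Let $N_1$ be a multiple of $4$, larger than a suitable absolute constant, and put $N_i=2^{i-1}N_1$. All constants implicit in $O(\cdot)$ are absolute.

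The construction proceeds in \emph{phases} $i=1,2,\dots$, and phase $i$ consists of $N_i/4$ \emph{stages}. Stages are numbered consecutively across phases by $j=1,2,\dots$. We write $N_{(j)}=N_i$ when stage $j$ belongs to phase $i$.

\paragraph{Cells.} The only cell of level $0$ is $[0,1/2]$. To obtain the cells of level $i$, cut each cell of level $i-1$ into equal \emph{pieces}, $N_1$ of them if $i=1$ and four otherwise. In each piece keep the concentric closed interval that has a fraction $1-1/N_i$ of its length. Let $\Omega_i$ be the union of the cells of level $i$. Their number and total length are
\[
M_i=N_i^2/N_1,\qquad \alpha_i=\tfrac12+O(1/N_1)\ge\tfrac25 .
\]
For each cell $C$ of level $i$, choose a smooth $\chi_C$ with values in $[0,1]$ that equals $1$ on $C$ and vanishes at distance more than $N_i^{-10}$ from $C$. We use rescalings of one fixed transition function, here and for the bumps below. The points outside $\Omega_i$ but within $N_i^{-10}$ of it form the \emph{collars}. If $v$ assigns a number to each cell of level $i$, we identify $v$ with the step function $\sum_Cv(C)\one_C$, and we write $\tilde v=\sum_Cv(C)\chi_C$ for its smooth version.

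\paragraph{Waves.} Each cell of level $i\ge1$ carries an angle $\psi$, modulo $2\pi$. The cells of level $1$ receive the $N_1$ odd multiples of $\pi/N_1$. The four children of a level-$i$ cell with angle $\psi$ receive the angles
\[
\psi'=\pm\bigl(\psi-\pi/2\pm\pi/N_{i+1}\bigr).
\]
By induction, the angles at level $i$ are the odd multiples of $\pi/N_i$, each used equally often. For every $t$, the average over the four children satisfies
\begin{equation}\label{e:children}
\tfrac14\textstyle\sum\cos(\psi'-t)=\cos t\,\cos(\pi/N_{i+1})\,\sin\psi .
\end{equation}
Let $V_i\subset\mathbb R^{M_i}$ be the plane spanned by $\cos\psi$ and $\sin\psi$ at level $i$, and let $\Pi_i$ be the orthogonal projection onto it.

Put $\theta_i=2\pi/N_i$, and give the stages of phase $i$, in order, the angles $t_j=0,\theta_i,\dots,\pi/2-\theta_i$. The \emph{wave} of stage $j$ and its direction of travel are the level-$i$ step functions
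\[
w_j=\cos(\psi-t_j),\qquad a_j=\sin(\psi-t_j).
\]
During a phase the wave turns from $\cos\psi$ to $\sin\psi$, which is nearly the $\cos\psi'$ of the next level. For $m\le j$, set $c_{mj}=\int\tilde a_mw_j$.

\begin{lemma}\label{lem:waves}
Let stage $m$ be in phase $i$, and let $j\ge m$.
\begin{enumerate}
\item The vector $(\int_Cw_j)_C$, indexed by the cells of level $i$, lies in $V_i$.
\item $0\le c_{mj}\le1$, and $c_{mj}=0$ if $j=m$ or if $j$ is in phase $i+2$ or later.
\item The function $w_m^+=w_m\cos\theta_i+a_m\sin\theta_i$ has the same distribution as $w_m$. It equals $w_{m+1}$ unless $m$ is the last stage of its phase, in which case $\norm{w_{m+1}-w_m^+}_1=O(1/N_i)$.
\end{enumerate}
\end{lemma}

Part 2 says that all later waves lie on one side of the hyperplane defined by $\tilde a_m$. We want the data to impose that inequality. Since data impose equations, we need slack variables.

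\paragraph{Slack states.} Give phase $i$ a block of intervals: a \emph{reservoir} $R_i$ of length $1/N_i$, and an interval $Z_j$ of length $5N_i^{-5}$ for each of its stages. Lay the blocks end to end, in order, inside $(1/2,1)$, so that they accumulate at $1$. Let $H_i$ be the closure of the union of the blocks of phases $i,i+1,\dots$, and let $H_0=H_1$. Denote the middle three fifths of $Z_j$ by $Z_j'$ and its middle fifth by $P_j$. Choose smooth bumps with
\[
\one_{P_j}\le b_j\le\one_{Z_j'}\le B_j\le\one_{Z_j}.
\]

To obtain identification, let $U$ be the complement in $[0,1]$ of $\bigcap_i(\Omega_i\cup H_i)$. Take smooth functions $h_1,h_2,\dots$, bounded in absolute value by $1$ and compactly supported in $U$, whose span is dense in $C_0(U)$. Assign them to distinct stages. By compactness we can put $h_\ell$ in a phase $i$ so late that $h_\ell$ vanishes on $\Omega_{i-1}\cup H_{i-1}$ and $\norm{h_\ell}_{C^\ell}\le N_i$. Let $e_j$ be the function assigned to stage $j$, or zero if there is none.

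\paragraph{The experiment.} Define dates by $T_0=1$ and $T_j=N_{(j)}^{14}T_{j-1}$. Stage $j$ comprises the dates $T_{j-1}\le n\le T_j$, and stage $1$ also includes $n=0$. Let $T_i^*$ be the last date of phase $i$.

A \emph{check} is a binary trial that succeeds with probability $\varphi(x)$ in state $x$. The experiment selects at most one check, independently of the state, and reports which check was selected and its result. The probability of selecting a check is its \emph{weight}. Stage $j$ of phase $i$ contributes two kinds of checks.
\begin{itemize}
\item \emph{Comparisons}, each of weight $N_i^{10}/T_j$. These have $\varphi=(2+f)/4$, where $f$ ranges over
\[
f_j=N_i^{-4}\tilde a_j-B_j,\qquad e_j,\qquad\text{and}\qquad\tilde v_C\ \text{ for every cell $C$ of level $i$}.
\]
Here $v_C=\frac12(I-\Pi_i)\one_C$. Each of these functions satisfies $|f|\le1$.
\item One \emph{audit}, of weight $\kappa_i=1/T^*_{i+1}$. It has $\varphi=(b_j+\nu_j)/2$, where $\nu_j=\frac12\kappa_i\int b_j$.
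\end{itemize}
A stage has $M_i+2\le N_i^2$ comparisons, so their combined weight is at most $N_i^{-2}/T_{j-1}$. It follows that
\begin{equation}\label{e:tail}
\text{the comparisons of all stages after $j$ have total weight at most }2N_{(j)}^{-2}/T_j.
\end{equation}
All weights together sum to less than $1/2$. With the remaining probability the experiment is \emph{idle} and reports nothing else.

To place the signal in $[0,1]$, give each of the at most $N_i^3$ outcomes of phase $i$ an interval of length $N_i^{-4}$. Lay these intervals end to end so that they accumulate at $1$, and give the initial interval that remains to the idle outcome. Given the outcome, draw $y$ from a rescaled copy of a fixed smooth density that is positive exactly on the interior of the outcome's interval. This defines $k$. The additional randomness is independent of the state, so it changes neither \eqref{e:RL} nor any relative entropy between signal distributions.

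\begin{lemma}\label{lem:kernel}
The kernel $k$ is identifying, belongs to $C^\infty([0,1]^2)$, and is strictly positive except at countably many values of $y$.
\end{lemma}

\paragraph{Dynamics.} Call a $C^1$ density $q_0$ \emph{admissible} if $\frac12\le q_0\le2$, if $|q_0'|\le1$ on $\Omega_1$, and if $\KL p{q_0}\le1/200$. The next two lemmas hold for every admissible start. The first describes the iterate at the end of a stage.

\begin{lemma}\label{lem:shape}
Let stage $j$ be in phase $i$. There are numbers $\beta,\gamma$ with $\beta^2+\gamma^2\le1/4$ and $\gamma\ge-O(1/N_i)$ such that
\[
q_{T_j}=1+\beta w_j+\gamma a_j+O(1/N_i)\quad\text{uniformly on }\Omega_i .
\]
\end{lemma}

By date $T_j$ the comparisons of stage $j$ are almost satisfied. The functions $\tilde v_C$ then confine the error to the plane $V_i$. The function $f_j$ ties $\gamma$ to the excess mass on $Z_j$. That excess can be positive, but it cannot be very negative, because $Z_j$ has very little mass under $p$. So the error has turned at least as far as the wave, up to $O(1/N_i)$. The lemma does not say that any error is left.

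\begin{lemma}\label{lem:floor}
Let stage $m$ be in phase $i$. For all $n\le T^*_{i+1}$, we have $|\log q_n|=O(N_i\log N_i)$ uniformly on $P_m$.
\end{lemma}

This is the role of the audits. Intuitively, while the inequality of stage $m$ binds, the iteration drains mass from $P_m$. If it drained too much, the slack would be unavailable when the wave moved on. But a successful audit is a great surprise to a prior that has nearly ruled out $P_m$, and averaging over that surprise restores some mass. Audits also end up revealing the true mass of $P_m$, but they are too rare to do so before the wave has left.

We can now define the observers. The observer of stage $j$ has prior
\begin{equation}\label{e:sj}
s_j=1+\rho w_j+\rho\sum_{m\le j}N_{(m)}^{-4}c_{mj}\left(\frac{\one_{P_m}}{|P_m|}-\frac{\one_{R_{(m)}}}{|R_{(m)}|}\right),
\end{equation}
where $R_{(m)}$ is the reservoir of the phase of $m$. This is a density, and $s_j\ge1/2$ because $0\le c_{mj}\le1$. She believes in the current wave. She also moves just enough mass from the reservoirs to the slack states to predict every comparison of stages $1,\dots,j$ exactly.

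\begin{proposition}\label{prop:track}
For every admissible start, every stage $j$, and every date $n$ in stage $j$,
\[
\KL{s_j}{q_n}\le\KL{s_1}{q_0}+O(1/N_1).
\]
\end{proposition}

Within a stage, \eqref{e:observer} keeps the iterates near $s_j$. At the end of the stage we change observers. The wave turns by an angle of order $1/N_i$, but Lemma \ref{lem:shape} gives the first-order effect on relative entropy the right sign, and Lemma \ref{lem:floor} makes the change on the slack states negligible. A stage therefore costs $O(N_i^{-2})$ and a phase costs $O(1/N_i)$, which is summable. Theorem \ref{thm:main} follows by starting at
\[
q_0^*=1+\rho\tilde w_1,
\]
a smooth version of $s_1$, and taking $N_1$ large.

\section{Extensions}\label{sec:ext}

Throughout this section, ``the example'' has truth $p\equiv1$, start $q_0^*$, and the kernel above, with $N_1$ large given $\rho$.

\subsection{Stopping, Averaging, and Other Starts}

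No stopping rule can yield strong convergence in the example, because $\inf_n\norm{q_n-p}_1>0$. Exact data are admissible at every noise level, so early stopping is not a regularization method in $L^1$ for this equation, in the usual worst-case sense. Two other natural remedies fail as well.

\begin{proposition}\label{prop:robust}
In the example, there is a $C^1$ neighborhood of $q_0^*$ such that, starting from any density in it, both $q_n$ and $\frac1n\sum_{m<n}q_m$ stay bounded away from $p$ in $L^1$.
\end{proposition}

\subsection{Moments of the Likelihood Ratio}

Successful audits are strong signals, and one might hope to exclude the example by an integrability condition on signal strength. Let $\Lambda(y)=\sup_xk(x,y)/g(y)$.

\begin{proposition}\label{prop:moments}
In the example, $\int\Lambda^dg<\infty$ for every $d>0$.
\end{proposition}

In particular, the mutual information and the $\chi^2$-information between state and signal are finite.

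\subsection{Arbitrary Priors}

Nor is there anything special about the shapes of the truth and the start. If we give up smoothness and identification, any initial disagreement can be made to circulate forever.

\begin{proposition}\label{prop:any}
Let $p$ and $q_0$ be positive densities on $[0,1]$ with $0<\KL p{q_0}<\infty$. There is a bounded kernel for which no subsequence of $(q_n)$ converges in $L^1$.
\end{proposition}

\section{Conclusion}\label{sec:conc}

Repeatedly averaging posteriors fits the data, and with a continuous identifying kernel it recovers the expectation of every continuous function of the state. We have shown that it may nevertheless make almost no progress in total variation. Each time a rare signal begins to matter, the iteration can accommodate it by moving the error to a place that only rarer signals detect.

The kernel was designed for this purpose. The theorem makes no assertion about special classes, such as convolution kernels or kernels bounded away from zero, or about iterates computed from a finite sample. It does show that a strong convergence theorem must use structure beyond compactness, smoothness, identification, and moments of the likelihood ratio.

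\appendix
\section{Appendix: Proofs}

\begin{proof}[Proof of Lemma \ref{lem:observer}]
Suppose $\KL p{q_n}<\infty$. Then $g$ is absolutely continuous with respect to $Kq_n$, so $q_{n+1}$ is a density. By data processing, $\KL{Ks}{Kq_n}\le\KL s{q_n}<\infty$. Hence $\log(g/Kq_n)=\log(Ks/Kq_n)-\log(Ks/g)$ is integrable under $Ks$. Jensen's inequality gives
\[
\int s\log r_n\ge\int Ks\,\log\frac g{Kq_n}=\KL{Ks}{Kq_n}-\KL{Ks}g,
\]
which is \eqref{e:observer}. Taking $s=p$ yields $\KL p{q_{n+1}}+d_n\le\KL p{q_n}$. This justifies the initial supposition by induction, and it bounds $\sum_nd_n$. Finally, $Kq_{n+1}(y)/Kq_n(y)$ is the posterior mean of $r_n$ given $y$ under the prior $q_n$. By Jensen's inequality again,
\[
d_n-d_{n+1}=\int g\log\frac{Kq_{n+1}}{Kq_n}\ge\int q_{n+1}\log r_n=\KL{q_{n+1}}{q_n}\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weak}]
Lemma \ref{lem:observer} and Pinsker's inequality give $Kq_n\to g$ in $L^1$. If a subsequence of $(q_n)$ converges weakly to $\sigma$, then $Kq_n\to K\sigma$ pointwise along it. So $K\sigma=Kp$ almost everywhere, and $\sigma=p$. The probability measures on $[0,1]$ are weakly compact, so the whole sequence converges.
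\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:waves}]
Let $C$ be a cell of level $i$ with angle $\psi$. If $j$ is in phase $i$, then $\int_Cw_j$ is a positive multiple of $\cos(\psi-t_j)$. If $j$ is in phase $i+1$, it is a nonnegative multiple of $\sin\psi$, by \eqref{e:children}. In both cases the multiple does not depend on $C$. Applying \eqref{e:children} twice, the second time with $t=\pi/2$, shows that
\begin{equation}\label{e:grand}
\text{every vector in $V_{l+2}$ sums to zero over the grandchildren of any cell of level $l\ge1$.}
\end{equation}
So $\int_Cw_j=0$ if $j$ is in phase $i+2$ or later. This proves part 1.

The function $w_j$ vanishes outside $\Omega_i$, and $\tilde a_m=a_m$ on $\Omega_i$. Over the cells of level $i$, the average of $\sin(\psi-t_m)\cos(\psi-t_j)$ is $\frac12\sin(t_j-t_m)$, and the average of $\sin(\psi-t_m)\sin\psi$ is $\frac12\cos t_m$. Part 2 follows.

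For part 3, note that $w_m^+=\cos(\psi-t_m-\theta_i)$ and that a shift by $\theta_i$ permutes the angles. At the last stage of a phase, $w_m^+=\cos(\psi-\pi/2)$. This differs from $w_{m+1}=\cos\psi'$ by at most $\pi/N_{i+1}$ on $\Omega_{i+1}$, and $|\Omega_i\setminus\Omega_{i+1}|\le1/N_{i+1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Every check has $0<\varphi<1$, so $k(x,y)>0$ whenever $y$ is interior to an outcome's interval. Only countably many $y$ are not.

\emph{Smoothness.} Since $\log T_i^*=\frac72\sum_{l\le i}N_l\log N_l$, we have
\begin{equation}\label{e:dates}
N_{i+1}\le\log T_i^*=O(N_i\log N_i).
\end{equation}
Thus every check of a phase $i\ge2$ has weight at most $e^{-N_i}$. The kernel is a sum with one term for each outcome. Apart from the idle term, each is the product of a weight, of $\varphi(x)$ or $1-\varphi(x)$, and of a smooth density in $y$. Fix $d$. In phase $i$, the $C^d$ norms of the last two factors are bounded by a polynomial in $N_i$ that depends on $d$ but not on $i$; for the functions $h_\ell$ with $\ell\ge d$ this was arranged when they were assigned, and the others are finitely many. There are at most $N_i^3$ terms in phase $i$. So the sum converges in $C^d$.

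\emph{Identification.} Suppose $K\sigma=0$. The idle outcome gives $\sigma([0,1])=0$, and then $\ip\sigma f=0$ for every comparison $f$. The functions $h_\ell$ show that $\sigma$ vanishes on $U$. It is therefore carried by $\Omega_\infty\cup\{1\}$, where $\Omega_\infty=\bigcap_i\Omega_i$. On this set $\tilde v_C=v_C$, so the vector $(\sigma(C))_C$ at level $i$ lies in $V_i$ for every $i$. By \eqref{e:grand}, every cell of positive level has $\sigma$-measure zero. The cells generate the Borel sets of $\Omega_\infty$, so $\sigma$ vanishes there. Its total mass is zero, so it also vanishes at $1$.
\end{proof}

The next three proofs use the following formulas. If $\omega$ denotes the weight of a check and $\omega_0\ge1/2$ the idle probability, then
\begin{equation}\label{e:mult}
r_n(x)=\omega_0+\sum_{\text{checks}}\omega\left[\varphi(x)\frac{\ip p\varphi}{\ip{q_n}\varphi}+(1-\varphi(x))\frac{1-\ip p\varphi}{1-\ip{q_n}\varphi}\right].
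\end{equation}
In particular $r_n\ge1/2$. For a comparison, $\frac14\le\varphi\le\frac34$. Its bracket therefore lies in $[0,3]$, and it varies with $x$ by at most $\frac83|\ip{q_n-p}\varphi|$.

The relative entropy between two signal distributions is the weighted sum of the binary relative entropies of the checks. So Pinsker's inequality gives
\begin{equation}\label{e:pinsker}
2\sum_{\text{checks}}\omega\,\ip{q_n-p}\varphi^2\le d_n .
\end{equation}
For an admissible start, Lemma \ref{lem:observer} gives $\sum_nd_n\le1$, $d_n\le1/(n+1)$, and $\norm{q_n-1}_1\le1/10$.

\begin{proof}[Proof of Lemma \ref{lem:shape}]
Write $N=N_i$ and $q=q_{T_j}$. By \eqref{e:pinsker}, every comparison $f$ of stage $j$ satisfies
\begin{equation}\label{e:fit}
|\ip{q-1}f|\le3N^{-5}.
\end{equation}

\emph{Step 1: $q$ is nearly constant on cells.} Let $\hat r_n$ be \eqref{e:mult} with the comparisons of stages after $j$ omitted, and put $G=\prod_{n<T_j}\hat r_n$. Then $\hat r_n\ge1/2$, and $0\le r_n-\hat r_n\le6N^{-2}/T_j$ by \eqref{e:tail}. Therefore
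\[
q=q_0\,G\,\bigl(1+O(N^{-2})\bigr)\quad\text{uniformly on }[0,1].
\]
Fix a cell $C$ of level $i$, and consider the piece from which it was cut. On this piece all audits have constant success probability, all $B_m$ vanish, all $e_m$ with $m\le j$ vanish, and all cutoffs of levels below $i$ are constant. Hence $\hat r_n$ is an affine function of $\chi_C$ on the piece. In particular, $G$ equals a constant $G_1$ on $C$ and a constant $G_0$ on the part of the piece where $\chi_C=0$. Since $|C|\le1/N$ and $q_0$ is admissible, $q$ is constant on $C$ up to a factor $1+O(1/N)$.

\emph{Step 2: The collars have little mass.} The piece has length at least $\frac25N^{-2}$. So $C$ and the part of the piece where $\chi_C=0$ each have length at least $\frac15N^{-3}$. As $q$ is a density and $q_0\ge1/2$, both $G_0$ and $G_1$ are $O(N^3)$. Let $u_{n0}$ and $u_{n1}$ be the values of $\hat r_n$ on the piece where $\chi_C=0$ and $\chi_C=1$, respectively. By the Cauchy--Schwarz inequality and \eqref{e:pinsker}, $(u_{n1}-u_{n0})^2\le4d_n$. For $u_0,u_1\ge1/2$ and $\tau\in[0,1]$, the bound $|\log''|\le4$ gives
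\[
\log\bigl((1-\tau)u_0+\tau u_1\bigr)\le(1-\tau)\log u_0+\tau\log u_1+\tfrac12(u_1-u_0)^2.
\]
Summing over $n$ shows that $G\le e^2\max\{G_0,G_1\}=O(N^3)$ on the whole piece. The collars of level $i$ have total length at most $2N^{-8}$. Their mass is therefore $O(N^{-5})$ under both $q$ and $p$.

\emph{Step 3: The error lies near $V_i$.} Let $u(C)$ be the mean of $q-1$ on $C$. By Step 2,
\[
\ip{q-1}{\tilde v_C}=\frac{\alpha_i}{2M_i}\bigl((I-\Pi_i)u\bigr)(C)+O(N^{-5}).
\]
With \eqref{e:fit} and $M_i\le N^2$, this gives $u=\Pi_iu+O(N^{-3})$ on every cell. Now $\Pi_iu=\beta w_j+\gamma a_j$, where
\[
(\beta,\gamma)=\frac2{\alpha_i}\int(q-1)\,(w_j,a_j).
\]
Since $w_j^2+a_j^2\le1$, the length of this vector is at most $5\norm{q-1}_1\le1/2$. Step 1 then yields the stated approximation.

\emph{Step 4: The sign of $\gamma$.} By \eqref{e:fit} and $\ip q{B_j}\ge0$,
\[
N^{-4}\ip{q-1}{\tilde a_j}=\ip{q-1}{f_j}+\ip{q-1}{B_j}\ge-3N^{-5}-5N^{-5}.
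\]
By Step 2, $\ip{q-1}{\tilde a_j}=\alpha_i\gamma/2+O(N^{-5})$. Hence $\gamma\ge-O(1/N)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:floor}]
Write $\kappa=\kappa_i$, so that the dates in question are $n\le1/\kappa$. Take $x\in Z_m'$ and $x'\in P_m$, and compare the terms of \eqref{e:mult} at these two points.

All comparisons of phases up to $i+1$ are constant on $Z_m'$; this uses $B_m=1$ there, and that their functions $e_j$ vanish on $H_i$. All audits other than that of stage $m$ are also constant there. Later comparisons have total weight at most $\kappa$ by \eqref{e:tail}, so they contribute at most $3\kappa$. In the audit of stage $m$, the success term is largest on $P_m$. Its failure term contributes at most $3\kappa$, because $\varphi\le2/3$. Thus
\[
r_n(x)\le r_n(x')+6\kappa\le e^{12\kappa}r_n(x').
\]
With $A=4e^{12}$, it follows that
\begin{equation}\label{e:harnack}
q_n(x)\le Aq_n(x')\qquad(x\in Z_m',\ x'\in P_m,\ n\le1/\kappa).
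\end{equation}
Averaging over $x'$ gives $q_n\le AN_i^5$ on $P_m$.

For the lower bound, suppose $q_n(x')\le\kappa/(2A)$. Then \eqref{e:harnack} gives $\ip{q_n}{b_m}\le\nu_m$. The success term of the audit, evaluated at $x'$, is then at least
\[
\kappa\cdot\frac12\cdot\frac{\int b_m}{2\nu_m}=\frac12 .
\]
Adding $\omega_0$ gives $r_n(x')\ge1$. If instead $q_n(x')>\kappa/(2A)$, we still have $r_n(x')\ge1/2$. By induction, $q_n(x')\ge\kappa/(4A)$ for all $n\le1/\kappa$. Finally, $\log(1/\kappa)=O(N_i\log N_i)$ by \eqref{e:dates}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:track}]
Let stage $j$ be in phase $i$, and write $N=N_i$. Call a stage $m\le j$ \emph{recent} if it is in phase $i-1$ or $i$. There are at most $N$ recent stages. By Lemma \ref{lem:waves}, only they contribute to the sum in \eqref{e:sj}, for $s_j$ and also for $s_{j+1}$. In particular, $s_j-1$ vanishes outside $\Omega_i\cup H_{i-1}$.

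\emph{Step 1: The cost of keeping an observer.} We claim that
\begin{equation}\label{e:hold}
\KL{Ks_j}g=O(N^{-2})/T_j .
\end{equation}
Consider a stage $m\le j$. For its comparisons $\tilde v_C$, we have $\ip{s_j-1}{\tilde v_C}=\rho\int v_Cw_j=0$ by part 1 of Lemma \ref{lem:waves}. The function $e_m$ vanishes on $\Omega_i\cup H_{i-1}$. Also,
\[
\ip{s_j-1}{f_m}=\rho N_{(m)}^{-4}c_{mj}-\rho N_{(m)}^{-4}c_{mj}=0 .
\]
So these comparisons contribute nothing to \eqref{e:hold}. Each later comparison has binary relative entropy at most $\log3$, and \eqref{e:tail} bounds their total weight.

An audit contributes only if its stage is recent. Its weight is then at most $1/T_i^*\le1/T_j$. Moreover, $\ip{s_j-1}\varphi=O(N^{-4})$ and $\frac12N^{-5}\le\ip p\varphi\le\frac23$. Bounding relative entropy by $\chi^2$ divergence, its binary relative entropy is at most
\[
\frac{\ip{s_j-1}\varphi^2}{\ip p\varphi\,(1-\ip p\varphi)}=O(N^{-3}).
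\]
Summing over recent stages proves \eqref{e:hold}. Stage $j$ has at most $T_j$ steps. So by \eqref{e:observer}, at every date in the stage, $\KL{s_j}{q_n}$ exceeds its value at the start of the stage by at most $O(N^{-2})$.

\emph{Step 2: The cost of changing observers, on $\Omega_i$.} Put $q=q_{T_j}$, and write
\[
\KL{s_{j+1}}q-\KL{s_j}q=\int\Bigl[s_{j+1}\log\frac{s_{j+1}}q-s_j\log\frac{s_j}q\Bigr].
\]
The integrand vanishes outside $\Omega_i$, the sets $P_m$ of recent stages, and their reservoirs. On $\Omega_i$, Lemma \ref{lem:shape} gives $1/3\le q\le2$.

First replace $w_j$ by $w_j^+$. These have the same distribution, so the integral of $s\log s$ does not change. The change in relative entropy is
\[
-\rho\int(w_j^+-w_j)\log q=-\rho\sin\theta_i\int a_j\log q+O(N^{-2}).
\]
Let $\beta,\gamma$ be as in Lemma \ref{lem:shape}, and define $J(z)=\int a_j\log(1+\beta w_j+za_j)$ for $|z|\le|\gamma|$. That lemma gives $\int a_j\log q=J(\gamma)+O(1/N)$. The angles $\psi-t_j$ are distributed symmetrically about zero, so $J(0)=0$. Also $0\le J'\le2$. Hence $J(\gamma)\ge-O(1/N)$, and the change is at most $O(N^{-2})$.

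If $j$ is the last stage of its phase, we must also replace $w_j^+$ by $w_{j+1}$. All densities involved lie between $1/3$ and $2$ on $\Omega_i$. By part 3 of Lemma \ref{lem:waves}, this adds $O(1/N)$.

\emph{Step 3: The cost of changing observers, on the slack states.} By part 3 of Lemma \ref{lem:waves},
\[
|c_{m,j+1}-c_{mj}|\le\norm{w_{j+1}-w_j}_1=O(1/N).
\]
So the mass of each recent $P_m$ changes by $O(N^{-5})$, and the total over these sets is $O(N^{-4})$. On them, $s_j$ and $s_{j+1}$ lie in $[1,1+N]$. Lemma \ref{lem:floor} applies because $T_j\le T_i^*$. The derivative of $z\mapsto z\log(z/q)$ is thus $O(N\log N)$ on the relevant range, and these sets contribute $O(N^{-3}\log N)$.

On the reservoirs, $s_j$ and $s_{j+1}$ lie in $[1/2,1]$ and differ by $O(N^{-3})$. Since
\[
\norm{\log q}_1=\KL pq+2\int(\log q)^+\le3,
\]
the reservoirs contribute $O(N^{-3})$.

\emph{Step 4: Summation.} Each of the $N_i/4$ stages of phase $i$ adds at most $O(N_i^{-2})$ to the relative entropy, and the last adds a further $O(1/N_i)$. The total over all phases is $O(\sum_i1/N_i)=O(1/N_1)$.
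\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\rho=\epsilon/20$. The function $q_0^*=1+\rho\tilde w_1$ is a smooth density, because the cutoffs of level $1$ have equal integrals and $\cos\psi$ averages to zero. It is constant on each cell of level $1$. Using $-\log(1+z)\le-z+z^2$ for $|z|\le1/2$, we get $\KL p{q_0^*}\le\rho^2/2\le1/800$. So $q_0^*$ is admissible. It differs from $s_1=1+\rho w_1$ only on the collars of level $1$, whence $\KL{s_1}{q_0^*}=O(1/N_1)$.

By \eqref{e:sj}, $\norm{s_j-1-\rho w_j}_1=O(N_1^{-3})$. Proposition \ref{prop:track} and Pinsker's inequality now give, for $n$ in stage $j$,
\begin{equation}\label{e:close}
\norm{q_n-1-\rho w_j}_1=O(N_1^{-1/2}).
\end{equation}
The angles are equally spaced and $\alpha_i=\frac12+O(1/N_1)$, so $\norm{w_j}_1=1/\pi+O(1/N_1)$. Therefore
\begin{equation}\label{e:error}
\norm{q_n-1}_1=\rho/\pi+O(N_1^{-1/2})\quad\text{for all }n\ge0 .
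\end{equation}

Now relabel the state by the smooth diffeomorphism $\Phi(x)=\int_0^xq_0^*$. The kernel becomes $k(\Phi^{-1}(x),y)$ and retains the properties in Lemma \ref{lem:kernel}. A density $q$ becomes $(q/q_0^*)\circ\Phi^{-1}$. This map preserves $L^1$ distances and commutes with \eqref{e:RL}. The start becomes uniform. The truth becomes a smooth nonconstant density within $2\rho$ of $1$, and $1+\rho w_j$ becomes a function within $3\rho$ of $1$.

Part 1 follows from Proposition \ref{prop:weak}. For $N_1$ large, \eqref{e:error} gives the inequality in part 2, and \eqref{e:close} gives part 3. By part 1, the only possible $L^1$ limit of a subsequence is $p$, which that inequality excludes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:robust}]
Every density in a small enough $C^1$ neighborhood of $q_0^*$ is admissible and has $\KL{s_1}{q_0}=O(1/N_1)$. So \eqref{e:close} and \eqref{e:error} hold for it. Let $n\ge1$ be in stage $j$. The fraction of the dates $m<n$ that lie in neither stage $j$ nor stage $j-1$ is zero if $j\le2$, and otherwise at most $T_{j-2}/T_{j-1}\le N_1^{-14}$. Consecutive waves differ by $O(1/N_1)$ in $L^1$. Hence \eqref{e:close}, and with it \eqref{e:error}, also holds for the average $\frac1n\sum_{m<n}q_m$.
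\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
We have $\Lambda\le3$ unless the outcome is a successful audit. For an audit of phase $i$, $\ip p\varphi\ge\frac12N_i^{-5}$, so $\Lambda\le2N_i^5$. By \eqref{e:dates}, the audits of phase $i$ have total weight at most $N_ie^{-N_i}$. Thus $\int\Lambda^dg\le3^d+\sum_i(2N_i^5)^dN_ie^{-N_i}<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:any}]
Let $E=\{q_0>p\}$, $u=\int_Ep$, and $v=\int_Eq_0$, so that $0<u<v<1$. Take the example with $\rho=\min\{v-u,1/20\}$, and define the densities
\[
\mu_1=1+\frac{1-u}{v-u}\,\rho\tilde w_1,\qquad\mu_2=1-\frac u{v-u}\,\rho\tilde w_1 .
\]
Then $u\mu_1+(1-u)\mu_2=1$ and $v\mu_1+(1-v)\mu_2=q_0^*$.

By Lyapunov's convexity theorem, any Borel set can be split into two parts that have equal mass under $p$ and equal mass under $q_0$. Splitting $E$ repeatedly and recording the choices as binary digits gives a Borel map $E\to[0,1]$ that is uniformly distributed under both conditional laws. Compose it with the quantile function of $\mu_1$, and do the same on the complement of $E$ with $\mu_2$. The resulting map $\Psi$ sends $p$ to the uniform density and $q_0$ to $q_0^*$.

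Use the kernel $k(\Psi(x),y)$. By induction, its multipliers are those of the example composed with $\Psi$, and $\Psi$ sends its iterates to the iterates of the example. Taking images under $\Psi$ does not increase $L^1$ distances. A convergent subsequence would therefore give one in the example, where there is none.
\end{proof}

\end{document}
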